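\documentclass[11pt]{amsart}
\usepackage{amscd,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title[Uniform test exponents]{On the uniform test exponent for modules of finite phantom projective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Hochster and Yao on test exponents for tight closure. For a Noetherian ring $R$ of prime characteristic we show the following.
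\begin{enumerate}
\item If $R$ is excellent local or $F$-finite, then each $c\in R^\circ$ has one test exponent that serves all modules of finite phantom projective dimension.
\item If $R$ is an $F$-finite domain, then one module-finite extension of $R$ computes the tight closure of zero in all these modules.
\item If $R$ is local, then the Frobenius test exponents of the modules of finite projective dimension are bounded.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a Noetherian ring of prime characteristic $p$, let $R^\circ$ be the complement of the union of its minimal primes, and let $q=p^e$ run over the powers of $p$. An element $x$ belongs to the {\it tight closure} $I^*$ of an ideal $I$ if $cx^q\in I^{[q]}$ for some $c\in R^\circ$ and all $q\gg0$. This is an infinite list of conditions, and one would like to check only one of them. Hochster and Huneke \cite{HH00} call a power $Q$ of $p$ a {\it test exponent} for $c$ and $I$ if $cx^q\in I^{[q]}$ for a single $q\ge Q$ already forces $x\in I^*$. They showed that for a locally stable test element $c$, such an exponent exists exactly when the tight closure of $I$ commutes with localization. By the example of Brenner and Monsky \cite{BM10}, it need not exist. Localization does hold for modules of finite phantom projective dimension \cite{AHH93}, but the resulting exponent depends on the module. Sharp \cite{Sh06} found an exponent that works for all parameter ideals of an equidimensional excellent local ring at once. Hochster and Yao \cite{HY09} gave another proof, valid for every $c\in R^\circ$, and asked whether one exponent works for all modules of finite phantom projective dimension. They settled special cases, notably modules of finite length over Cohen-Macaulay rings. As far as we know, the question has remained open.

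The analogous problem for the Frobenius closure has mostly been studied for parameter ideals and filter regular sequences; see \cite{KS06,Q19,HQ22,HQ26} and the survey \cite{MM26}. Our starting point is Quy's argument in \cite{Q19}. He works with the {\it relative Frobenius} $R/K\to R/K^{[p]}$ of \cite{PQ19}, which commutes with the connecting maps attached to a system of parameters. An element of $R/\fq$ is then killed in stages. Each stage is controlled by one module $H^k_\fm(R)$, which does not depend on $\fq$, and the exponents used at the different stages add up.

A module of finite phantom projective dimension comes with no sequence of parameters. Moreover, when it has positive dimension its elements need not be local cohomology classes. We therefore regard an element as a morphism out of the dualizing complex of $R$. The relative Frobenius becomes composition with the dual of the Frobenius map of $R$, and Quy's diagram chase can be run along the truncations of the dualizing complex, which do not depend on the module. This gives the following result, in which modules are finitely generated and $\mult$ is the Hilbert-Samuel multiplicity.

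\begin{maintheorem}
Let $R$ be a Noetherian ring of prime characteristic $p$.
\begin{enumerate}
\item Suppose $R$ is excellent local or $F$-finite. For every $c\in R^\circ$ there is a power $Q$ of $p$ that is a test exponent for $c$ and all modules of finite phantom projective dimension.
\item Suppose $R$ is excellent, local and equidimensional. Then in {\rm(1)} one may take any $Q$ that is a test exponent for $c$ and all parameter ideals. Moreover, there is a constant $C$, depending only on $R$, such that for every non-unit $c\in R^\circ$ one may take any $Q>C\cdot\mult(R/cR)$.
\item Suppose $R$ is an $F$-finite domain. There is a module-finite extension domain $S$ of $R$ such that
$$0^*_M=\Ker(M\to M\otimes_RS)$$
for every module $M$ of finite phantom projective dimension.
\item Suppose $(R,\fm)$ is local of dimension $d$. There is an integer $h$ such that $x^{p^h}=0$ for every module $M$ of finite projective dimension and every $x\in0^F_M$. If $R$ is $F$-finite, one may take $h=\sum_{k=0}^dHSL(H^k_\fm(R))$.
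\end{enumerate}
\end{maintheorem}

Part (1) answers the question of Hochster and Yao, with no hypothesis of finite length or equidimensionality. Part (3) is a uniform version of the equality of tight closure and plus closure, proved by Smith \cite{Sm94} for parameter ideals and by Aberbach \cite{Ab94} for modules of finite phantom projective dimension. Part (4) extends to all local rings and all modules of finite projective dimension the bound of Katzman and Sharp \cite{KS06} for parameter ideals of Cohen-Macaulay rings. The linear growth in (2) and the value of $h$ in (4) cannot be improved in general.

Several ingredients besides Quy's argument have earlier sources. Annihilating homology by means of the dualizing complex goes back to Roberts \cite{Ro76}. Lemma \ref{chase} is a variant of a standard fact on compositions of maps that vanish on cohomology, used for finite covers by Bhatt \cite{Bh12}. For parameter ideals, descriptions of tight closure through top local cohomology and duality appear in \cite{Sm94,EMRS}. The extension $S$ is constructed by the Noetherian induction of \cite{HL07,BST15}, and the dependence on $c$ in (2) uses the flatness argument of \cite[Section 6]{HH90}.

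Section 2 collects the definitions and the known results that we use. Section 3 contains the proof of the Main Theorem.

\section{Preliminaries}
All base rings are commutative, Noetherian and of characteristic $p$.

\subsection{Relative Frobenius and test exponents}
Let $F^e_*R$ denote $R$ viewed as an $R$-algebra through the $e$-th Frobenius map. The ring $R$ is {\it $F$-finite} if $F_*R$ is a finite $R$-module. Such a ring is excellent and has finite dimension. For an $R$-module $M$ put $F^e(M)=M\otimes_RF^e_*R$, regarded as a module over $F^e_*R\cong R$. The {\it relative Frobenius} is the map
$$F^e_R:M\to F^e(M),\qquad x\mapsto x^q:=x\otimes1 .$$
Thus $rx^q=x\otimes F^e_*r$. For $M=R/K$ it is the map $R/K\to R/K^{[q]}$ used in \cite{Q19}.

\begin{definition}
Let $M$ be an $R$-module.
\begin{enumerate}
\item $0^*_M$ is the set of $x\in M$ such that $cx^q=0$ for some $c\in R^\circ$ and all $q\gg0$.
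\item $0^F_M$ is the set of $x\in M$ such that $x^q=0$ for some $q$.
\item A power $Q$ of $p$ is a {\it test exponent} for $c\in R^\circ$ and $M$ if every $x\in M$ with $cx^q=0$ for some $q\ge Q$ lies in $0^*_M$.
\end{enumerate}
The corresponding notions for an ideal $I$ are those for $R/I$.
\end{definition}

\begin{remark}\label{tight}
We use the following standard facts.
\begin{enumerate}
\item Let $M$ be finitely generated. Then $x\in0^*_M$ if and only if, for each minimal prime $\fp$, the image of $x$ lies in $0^*_{M/\fp M}$ computed over $R/\fp$ \cite[Proposition 6.25]{HH90}.
\item Let $R$ be excellent local. There are $c_0\in R^\circ$ and $q_0$ such that $c_0x^q=0$ whenever $q\ge q_0$ and $x\in 0^*_M$, where $M$ is finitely generated over $R$ or over $\widehat R$ \cite[Theorem 6.1]{HH94}. In particular, membership in tight closure can be checked after completion.
\item A domain that is excellent local or $F$-finite has a {\it test element}. This is an element $c\neq0$ with $cx^q=0$ for all $q$, all finitely generated $M$ and all $x\in0^*_M$ \cite[Sections 5 and 6]{HH94}.
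\end{enumerate}
\end{remark}

\subsection{Phantom projective dimension}
Let $G:0\to G_n\to\cdots\to G_0\to0$ be a complex of finitely generated projective modules. It is a {\it phantom resolution} of $M=H_0(G)$ if, for all $e\ge0$ and $i\ge1$, the cycles in $F^e(G_i)$ lie in the tight closure of the boundaries in $F^e(G_i)$. A module that has such a resolution is of {\it finite phantom projective dimension}. Examples are the finitely generated modules of finite projective dimension, and the quotients of an equidimensional excellent local ring by its parameter ideals.

\begin{question}[Hochster-Yao \cite{HY09}]
Let $R$ be an equidimensional excellent local ring and let $c\in R^\circ$. Is there a test exponent for $c$ that is common to all modules of finite phantom projective dimension, or at least to those of finite length?
\end{question}

Only one property of phantom resolutions will be needed.

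\begin{definition}
The complex $G$ is {\it short} if $H_i(G\otimes_R\kappa(P))=0$ for every prime $P$ and every $i>\hgt P$. Equivalently, each $G_P$ is homotopy equivalent to a free complex in degrees $0,\dots,\hgt P$. A module is {\it short} if it is $H_0$ of a short complex.
\end{definition}

The Koszul complex of a system of parameters is short. By going-down, flat base change preserves short complexes.

\begin{lemma}\label{short}
Let $G$ be a phantom resolution.
\begin{enumerate}
\item $G$ is short.
\item If $R$ is excellent local or $F$-finite and $\fp$ is a minimal prime, then $G/\fp G$ is short over $R/\fp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Phantom resolutions localize, so we may assume that the $G_i$ are free. Put $r_i=\sum_{j\ge i}(-1)^{j-i}\operatorname{rank}G_j$. By the phantom acyclicity criterion \cite[Theorem 9.8]{HH90}, the $r_i\times r_i$ minors of the differential $\partial_i$ generate the unit ideal or an ideal of height at least $i$. If $i>\hgt P$, then $\partial_i$ and $\partial_{i+1}$ therefore have ranks at least $r_i$ and $r_{i+1}$ over $\kappa(P)$. Since $r_i+r_{i+1}=\operatorname{rank}G_i$, we get $H_i(G\otimes\kappa(P))=0$.

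(2) Choose $a\notin\fp$ and $q_1$ with $a\fp^{[q_1]}=0$, and a test element $t$ of $R/\fp$. Let $z\in F^e(G_i)$, $i\geq1$, be a cycle modulo $\fp$. For every power $q'\ge q_1$ of $p$, the element $az^{q'}$ is a cycle. So it lies in the tight closure of the boundaries over $R$, and hence over $R/\fp$. Thus $taz^{q'}$ is a boundary modulo $\fp$ for all $q'\ge q_1$. This shows that $G/\fp G$ is a phantom resolution, and (1) applies.
\end{proof}

\subsection{Frobenius actions on local cohomology}
Let $(R,\fm)$ be local of dimension $d$, and write $F$ for the Frobenius action on $H^k_\fm(R)$. The kernels of the maps $F^e$ stabilize \cite[Proposition 4.4]{L97}. The least $e$ from which they are constant is the {\it Hartshorne-Speiser-Lyubeznik number} $HSL(H^k_\fm(R))$. For $H=H^d_\fm(R)$ we have $F^e(H)\cong H$, and under this identification $\eta^q=F^e(\eta)$.

\begin{remark}\label{top}
Let $R$ be excellent and equidimensional.
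\begin{enumerate}
\item Some $b\in R^\circ$ kills $H^k_\fm(R)$ for all $k<d$. Indeed, take $b\in R^\circ$ with $R_b$ Cohen-Macaulay. Then $\widehat R$ is equidimensional and $\widehat R_b$ is Cohen-Macaulay, so a power of $b$ works by local duality.
\item If $\fq$ is a parameter ideal, then $r\in\fq^*$ if and only if the class of $r+\fq$ in $H$ lies in $0^*_H$ \cite[Section 3]{Sm94}. Hence, with $c_0,q_0$ as in Remark \ref{tight}(2), we have $c_0F^e(0^*_H)=0$ for $q\ge q_0$.
\item Every $c\in R^\circ$ has a test exponent common to all parameter ideals \cite{Sh06,HY09}.
\item Suppose $R$ is a domain, with absolute integral closure $R^+$. Then $H^k_\fm(R^+)=0$ for $k<d$ \cite{HH92}, and $0^*_H$ maps to zero in $H^d_\fm(R^+)$ \cite[Theorem 5.1]{Sm94}.
\end{enumerate}
\end{remark}

For any local ring $R$, write $\widehat R=K[[X_1,\dots,X_n]]/J$ with $K$ a field, and put
\begin{equation}\label{extension}
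R'=\overline K[[X_1,\dots,X_n]]/J\overline K[[X_1,\dots,X_n]].
\end{equation}
This is a complete $F$-finite local ring of dimension $d$. It is faithfully flat over $R$, and its maximal ideal is $\fm R'$.

\subsection{Dualizing complexes}\label{dual}
Let $R$ be an $F$-finite ring of dimension $d$ that is local or a domain. Put $\delta(P)=d-\dim R/P$ in the first case and $\delta(P)=\hgt P$ in the second. The two definitions agree for local domains, and always $\hgt P\le\delta(P)\le d$. By \cite[Remark 13.6]{Ga04} and \cite[Chapter V]{Ha66}, $R$ has a dualizing complex $D$ with terms
$$D^j=\bigoplus_{\delta(P)=j}E(R/P).$$
Put $\omega=H^0(D)$. For a module-finite $R$-algebra $S$ put $D_S=\Hom_R(S,D)$, and write $D_e$ for $D_{F^e_*R}$. A map $S\to S'$ induces a restriction map $D_{S'}\to D_S$. Local duality gives isomorphisms
\begin{equation}\label{localdual}
\Hom_{R_P}\big(H^j(D_S)_P,E(R/P)\big)\cong H^{\delta(P)-j}_{PR_P}(S_P),
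\end{equation}
which are natural in the $R$-module $S$. It follows that $H^j(D_e)$ and $H^j(D)$ have the same support, and that $F^e_*b$ kills $H^j(D_e)$ whenever $b$ kills $H^j(D)$.

\section{Proof of the main theorem}
We begin by expressing the relative Frobenius in terms of $D$. Let $R$ be as in Subsection \ref{dual}, let $G$ be a short complex, and let $M=H_0(G)$. We write $[X,Y]$ for the module of morphisms in the derived category of $R$.

The complex $G\otimes E(R/P)$ has homology only in degrees at most $\hgt P$, and $E(R/P)$ occurs in $D$ in cohomological degree $\delta(P)\geq\hgt P$. Filtering $D$ by its terms, we obtain
\begin{equation}\label{vanish}
H^j(G\otimes D)=0\quad\text{for all }j<0 .
\end{equation}
Since $G$ is a bounded complex of finitely generated projective modules, biduality gives $\RHom_R(D_S,G\otimes D)\cong G\otimes S$. Hence
\begin{equation}\label{iso}
M\otimes_RS\cong[D_S,G\otimes D].
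\end{equation}
Here $x\otimes s$ corresponds to the chain map $\theta\mapsto\tilde x\otimes\theta(s)$, where $\tilde x\in G_0$ lifts $x$. In particular (\ref{iso}) is $S$-linear and natural in $S$, and we have the commutative diagram
$$
\begin{CD}
M @>\cong>> [D,G\otimes D]\\
@VF^e_RVV @VVV\\
F^e(M) @>\cong>> [D_e,G\otimes D],
\end{CD}
$$
whose right vertical map is composition with $D_e\to D$. The next lemma replaces the diagram chase of \cite{Q19}.

\begin{lemma}\label{chase}
Consider morphisms in the derived category
$$X_d\xrightarrow{f_d}\cdots\xrightarrow{f_2}X_1\xrightarrow{f_1}X_0\xrightarrow{\lambda}Y,$$
where each $X_i$ has cohomology only in degrees $0,\dots,d$, and $Y$ has none in negative degrees. If $H^0(\lambda)=0$ and $H^j(f_j)=0$ for $j=1,\dots,d$, then $\lambda f_1\cdots f_d=0$.
\end{lemma}
\begin{proof}
We show by induction on $j$ that $\lambda f_1\cdots f_j$ vanishes on the truncation $\tau^{\le j}X_j$. For $j=0$ this holds because $[\tau^{\le0}X_0,Y]=\Hom_R(H^0(X_0),H^0(Y))$. For $j>0$ consider the exact triangle
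$$\tau^{\le j-1}X_{j-1}\to\tau^{\le j}X_{j-1}\to H^j(X_{j-1})[-j]\to .$$
The composition of $\tau^{\le j}f_j$ with the second arrow factors through $H^j(f_j)[-j]$, so it is zero. Thus $\tau^{\le j}f_j$ factors through $\tau^{\le j-1}X_{j-1}$, on which $\lambda f_1\cdots f_{j-1}$ vanishes by induction. The case $j=d$ is the assertion.
\end{proof}

Applying $H^0$ to the morphism attached to $x\in M$ gives a bilinear pairing
$$M\times\omega\to H^0(G\otimes D),\qquad(x,w)\mapsto x\cdot w .$$
For $r\in R$ we define a submodule of $\omega$, independent of $M$, by
$$W_e(r)=\{\theta(F^e_*r)\mid\theta\in\Hom_R(F^e_*R,\omega)\}.$$

\begin{lemma}\label{key}
Let $b\in R$ kill $H^j(D)$ for all $j\ge1$. Let $x\in M$, $r\in R$ and $q=p^e$.
\begin{enumerate}
\item If $rx^q=0$, then $x\cdot W_e(r)=0$.
\item If $x\cdot W_e(r)=0$, then $b^drx^q=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda:D_e\to G\otimes D$ correspond to $rx^q=x\otimes F^e_*r$. Since $H^0(D_e)=\Hom_R(F^e_*R,\omega)$, the image of $H^0(\lambda)$ is $x\cdot W_e(r)$. This proves (1). For (2), by (\ref{vanish}) we may apply Lemma \ref{chase} with every $X_j$ equal to $D_e$ and every $f_j$ equal to multiplication by $F^e_*b$. The morphism $\lambda f_1\cdots f_d=0$ corresponds to $b^drx^q$.
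\end{proof}

\begin{lemma}\label{stable}
Let $R$ be an $F$-finite domain and $0\ne c\in R$. There is a nonzero $g\in cR$ such that $W_e(g)\subseteq W_{e+1}(g)$ for all $e\ge0$. In particular this chain stabilizes.
\end{lemma}
\begin{proof}
Choose a nonzero $R$-linear map $\pi:F_*R\to R$ and a nonzero element $a=\pi(F_*r)$ lying in $cR$. Put $g=a^2$ and $\psi(F_*s)=\pi(F_*(a^{p-2}rs))$. Then $\psi(F_*g)=\pi(F_*(a^pr))=g$. So $F^e_*\psi:F^{e+1}_*R\to F^e_*R$ sends $F^{e+1}_*g$ to $F^e_*g$, and composing with it gives the inclusion. The chain stabilizes because $\omega$ is finitely generated.
\end{proof}

For local rings we deduce that top local cohomology detects tight closure in every short module, whatever its dimension.

\begin{theorem}\label{detect}
Let $(R,\fm)$ be an equidimensional excellent local ring of dimension $d$, and put $H=H^d_\fm(R)$.
\begin{enumerate}
\item Let $M$ be a short module and $x\in M$. Then $x\in0^*_M$ if and only if $\varphi(x)\in0^*_H$ for all $\varphi\in\Hom_R(M,H)$.
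\item A test exponent for $c\in R^\circ$ and all parameter ideals is a test exponent for $c$ and all short modules.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The map $F^e(\varphi):F^e(M)\to H$ sends $x^q$ to $F^e(\varphi(x))$, which proves the forward implication.

Conversely, suppose that all $\varphi(x)$ lie in $0^*_H$. Take $b,c_0,q_0$ as in Remark \ref{top} and fix $q=p^e\ge q_0$. Then
\begin{equation}\label{killed}
c_0F^e(\varphi(x))=0\quad\text{for all }\varphi\in\Hom_R(M,H).
\end{equation}
It suffices to deduce that $b^dc_0x^q=0$, and this can be checked over the ring $R'$ of (\ref{extension}). The module $M\otimes R'$ is short, and $b$ kills $H^k_\fm(R')=H^k_\fm(R)\otimes R'$ for $k<d$. Condition (\ref{killed}) persists, since every $R'$-linear map $M\otimes R'\to H\otimes R'$ is an $R'$-linear combination of maps defined over $R$. Only these properties are used below, so we may assume that $R$ is complete and $F$-finite.

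Put $E=E(R/\fm)$. By (\ref{localdual}), $b$ kills $H^j(D)$ for $j\ge1$, and $H=\Hom_R(\omega,E)$. The map $c_0F^e$ on $H$ is induced by the $R$-linear map $R\to F^e_*R$, $1\mapsto F^e_*c_0$. So its kernel consists of the $\eta:\omega\to E$ that vanish on $W_e(c_0)$. Write $M=H_0(G)$ with $G$ short. Each $R$-linear map $\ell:H^0(G\otimes D)\to E$ defines an $R$-linear map
$$\varphi_\ell:M\to H,\qquad\varphi_\ell(y)(w)=\ell(y\cdot w).$$
By (\ref{killed}) we have $\ell(x\cdot W_e(c_0))=0$ for every $\ell$. Hence $x\cdot W_e(c_0)=0$, and Lemma \ref{key}(2) gives $b^dc_0x^q=0$.

(2) Let $Q$ be a test exponent for $c$ and all parameter ideals. Let $M$ be short and suppose that $cx^q=0$ with $q\ge Q$. For $\varphi\in\Hom_R(M,H)$, the element $\eta=\varphi(x)$ satisfies $cF^e(\eta)=0$. Write $H=\varinjlim R/(z_1^n,\dots,z_d^n)$ for a system of parameters $z_1,\dots,z_d$. Going far enough in this limit, we can represent $\eta$ by $r+\fq$, where $\fq=(z_1^n,\dots,z_d^n)$ and $cr^q\in\fq^{[q]}$. Then $r\in\fq^*$, so $\eta\in0^*_H$. By (1), $x\in0^*_M$.
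\end{proof}

\begin{proof}[Proof of the Main Theorem]
{\bf (1)} There are finitely many minimal primes. By Remark \ref{tight}(1) and Lemma \ref{short}(2), it is therefore enough to find a test exponent for $c$ and all short modules when $R$ is a domain. If $R$ is excellent local, Remark \ref{top}(3) and Theorem \ref{detect}(2) provide one.

Let $R$ be an $F$-finite domain. The modules $H^j(D)$, $j\ge1$, are finitely generated and torsion, so some $b\ne0$ kills them all. Take $g\in cR$ as in Lemma \ref{stable}, and suppose that the chain $W_e(g)$ is constant for $e\ge e_0$. Let $M$ be short and let $cx^{p^e}=0$ for some $e\ge e_0$. Then $gx^{p^e}=0$, so $x\cdot W_e(g)=0$ by Lemma \ref{key}(1). Hence $x\cdot W_{e'}(g)=0$ for every $e'\ge0$. By Lemma \ref{key}(2), $b^dgx^{p^{e'}}=0$ for every $e'$, so $x\in0^*_M$. Thus $Q=p^{e_0}$ works.

\medskip
{\bf (2)} The first assertion follows from Lemma \ref{short}(1) and Theorem \ref{detect}(2). We prove the second for all short modules. Since $c\in R^\circ$ is a non-unit, $d=\dim R\ge1$.

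Let $\fp$ be a minimal prime of $\widehat R$. As $\widehat R$ is equidimensional and catenary, heights of primes do not change modulo $\fp$. So short complexes stay short over $\widehat R/\fp$. Also $\mult(\widehat R/(\fp,c))\le\mult(R/cR)$, since both rings have dimension $d-1$. By Remark \ref{tight}(1),(2), we may assume that $R$ is a complete local domain.

By the Cohen-Gabber theorem \cite{KuS18}, $R$ is module-finite and generically separable over a subring $A=K[[t_1,\dots,t_d]]$, where $K$ is a coefficient field. By \cite[Lemmas 6.4 and 6.5]{HH90} there is $0\ne\Delta\in A$ such that
$$\Delta R^{1/q}\subseteq R[A^{1/q}]\cong R\otimes_AA^{1/q}\quad\text{for all }q .$$
Let $Q_0=p^{e_0}$ be a test exponent for $\Delta$ and all short modules. Choose $s\geq1$ with $\fm^s\subseteq\fm_AR$, and put $C=s^{d-1}Q_0$.

Let $a\in A$ be the norm of $c$. The characteristic polynomial of $c$ has coefficients in $A$, so $a\in cR$. At each height one prime of $A$ the module $R$ is free, and $a$ is the determinant of multiplication by $c$. So $A/aA$ and $R/cR$ have the same length there. The associativity formula gives
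$$\operatorname{ord}_{\fm_A}(a)=\mult(A/aA)=\mult(\fm_AR;R/cR)\le s^{d-1}\mult(R/cR).$$

Now let $M$ be short and let $cx^q=0$ with $q>C\cdot\mult(R/cR)$. Then $q_1=q/Q_0$ is a power of $p$, and $a\notin\fm_A^{q_1}$. Put $N=F^{e_0}(M)$ and $y=x^{Q_0}\in N$. We have $ay^{q_1}=0$, that is, $y\otimes a^{1/q_1}=0$ in $N\otimes_RR^{1/q_1}$. Applying the $R$-linear map $\Delta:R^{1/q_1}\to R\otimes_AA^{1/q_1}$, we get
$$\Delta y\otimes a^{1/q_1}=0\quad\text{in }N\otimes_AA^{1/q_1}.$$
Since $A^{1/q_1}$ is flat over $A$, this means that $a\in\Ann_A(\Delta y)^{[q_1]}$. As $a\notin\fm_A^{q_1}$, the annihilator is the unit ideal. Thus $\Delta x^{Q_0}=0$, and $x\in0^*_M$.

\medskip
{\bf (3)} Apply Lemma \ref{stable} to a test element $c$, and put $W=\bigcup_eW_e(g)$. All extensions below are module-finite extensions of $R$ inside $R^+$. We claim:
\begin{itemize}
\item[(a)] there is $S'$ such that $H^0(D_{S'})\to\omega/W$ is zero;
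\item[(b)] for every $S$ and $j\ge1$ there is $S'\supseteq S$ such that $H^j(D_{S'})\to H^j(D_S)$ is zero.
\end{itemize}
We treat both together, taking $j=0$ in case (a). Let $L(S')$ be the image of the map in question. It is a finitely generated $R$-module, and it shrinks as $S'$ grows. Choose $S'$ for which the closed set $\Supp L(S')$ is minimal.

Suppose that this set is not empty, let $P$ be one of its minimal primes, and put $n=\hgt P$. Then $L(S')_P$ has finite length. By (\ref{localdual}), its Matlis dual is the image in $H^{n-j}_{PR_P}(S'_P)$ of the following module $U$. In case (b), $U=H^{n-j}_{PR_P}(S_P)$. In case (a), $U$ is the set of $\eta\in H^n_{PR_P}(R_P)$ that vanish on $W_P$. Such an $\eta$ satisfies $gF^e(\eta)=0$ for all $e$, so it lies in the tight closure of zero.

In both cases $U$ maps to zero in $H^{n-j}_{PR_P}(R^+_P)$, by Remark \ref{top}(4) applied to $R_P$. The image of $U$ in $H^{n-j}_{PR_P}(S'_P)$ has finite length, so it already dies in $H^{n-j}_{PR_P}(S''_P)$ for some $S''\supseteq S'$. Then $L(S'')_P=0$, contrary to minimality. This proves the claim.

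Choose $S_0$ by (a). By (b), choose $S_0\subseteq S_1\subseteq\cdots\subseteq S_d=S$ such that $f_j:D_{S_j}\to D_{S_{j-1}}$ is zero on $H^j$ for $j=1,\dots,d$. These choices depend only on $R$.

Let $M=H_0(G)$ with $G$ short, and let $x\in0^*_M$. Then $gx^q=0$ for all $q$, so $x\cdot W=0$ by Lemma \ref{key}(1). By (a), the morphism $\lambda:D_{S_0}\to G\otimes D$ attached to $x\otimes1$ is zero on $H^0$. Lemma \ref{chase} gives $\lambda f_1\cdots f_d=0$, which by (\ref{iso}) says that $x\otimes1=0$ in $M\otimes S$.

Conversely, if $x\otimes1=0$ in $M\otimes S$, then $x^q\otimes1=0$ in $F^e(M)\otimes S$ for all $q$. Choose an $R$-linear map $\rho:S\to R$ with $\rho(1)\ne0$. Then $\rho(1)x^q=0$ for all $q$, so $x\in0^*_M$.

\medskip
{\bf (4)} Passing to the faithfully flat extension (\ref{extension}), we may assume that $R$ is $F$-finite. Put $h_k=HSL(H^k_\fm(R))$ and
$$Z_j=\bigcup_{i\ge j}\Supp H^i(D).$$
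These sets are closed, $Z_0=\operatorname{Spec}R$ and $Z_{d+1}=\emptyset$. Let $G$ be a finite free resolution of $M$. By the theorem of Peskine and Szpiro \cite{PS73}, $F^e(G)$ is a free resolution of $F^e(M)$ for every $e$. So it suffices to prove the following statement, and to apply it successively for $j=0,\dots,d$:
\begin{quote}
If $x\in0^F_M$ is supported in $Z_j$ and $e=h_{d-j}$, then $x^{p^e}\in 0^F_{F^e(M)}$ is supported in $Z_{j+1}$.
\end{quote}

Put $Z=Z_j$ and $Y=G\otimes\Gamma_Z(D)$. For $P\in Z$, the Auslander-Buchsbaum formula and (\ref{localdual}) give
$$\operatorname{pd}M_P\le\operatorname{depth}R_P\le\delta(P)-j .$$
As in the proof of (\ref{vanish}), it follows that $H^i(Y)=0$ for $i<j$. For every $n\geq 0$ the complex $D_n$ has bounded, finitely generated cohomology. Hence $\RHom_R(D_n,-)$ commutes with localization and with $\mathrm R\Gamma_Z$ on bounded complexes, and
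$$[D_n,Y]\cong H^0\big(\mathrm R\Gamma_Z(G\otimes F^n_*R)\big)=\Gamma_Z(F^n(M)).$$
These isomorphisms are compatible with the relative Frobenius. Thus $x$ corresponds to a morphism $\mu:D\to Y$, and $x^{p^n}$ corresponds to the composition $\mu_n:D_n\to D\to Y$.

Since $x\in0^F_M$, we have $\mu_n=0$ for some $n\ge e$. The maps $F^n$ and $F^e$ have the same kernel on $H^{d-j}_\fm(R)$. By (\ref{localdual}), $H^j(D_n)$ and $H^j(D_e)$ therefore have the same image in $H^j(D)$. Hence $H^j(\mu_e)=0$.

Let $P\notin Z_{j+1}$. Then $(D_e)_P$ has cohomology only in degrees at most $j$, and $Y_P$ only in degrees at least $j$. A morphism between two such complexes is determined by its effect on $H^j$. So $(\mu_e)_P=0$, that is, $x^{p^e}$ vanishes at $P$.
\end{proof}

\begin{remark}
The proofs of (2) and (3) apply to all short modules. For example, let $R$ be a complete local domain, let $A\subseteq R$ be a Noether normalization, and let $N$ be a finitely generated $A$-module. Then $N\otimes_AR$ is short, since $A$ is regular and $\hgt P=\hgt(P\cap A)$ for all primes $P$ of $R$. So one test exponent for $c$ serves all ideals extended from all Noether normalizations of $R$.
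\end{remark}

\begin{remark}
We end with two examples showing that the bounds are sharp. Let $K$ be a perfect field.
\begin{enumerate}
\item Let $R=K[[t]]$, $c=t^n$ and $M=K$. Then $0^*_M=0$, and $cF^e(M)=0$ exactly when $q\le n$. So every test exponent for $c$ and $M$ exceeds $n=\mult(R/cR)$.
\item Let $A=K[[t_1,\dots,t_d]]$ and
$$R=A[z]/(z^pt_1,\,z^{p^2}t_2,\dots,z^{p^d}t_d,\,z^{p^{d+1}}).$$
As an $A$-module, $R$ is the direct sum of the $Az^a$ with $0\le a<p^{d+1}$. The summand $Az^a$ is free for $a<p$, and is isomorphic to $A/(t_1,\dots,t_i)$ for $p^i\le a<p^{i+1}$. Frobenius sends $Az^a$ into $Az^{pa}$. So it kills the local cohomology of every summand with $a\ge1$, and it is injective on $H^d_\fm(A)$. Hence $HSL(H^k_\fm(R))=1$ for $k=0,\dots,d$. The element $z\in0^F_R$ has $z^{p^d}\ne0$, so the value $h=d+1$ given by the Main Theorem is attained.
\end{enumerate}
\end{remark}

\end{document}
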